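\documentclass[12pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Id}{\mathbb I}
\newcommand{\EE}{\mathbb E}
\newcommand{\GL}{{\rm GL}^+(d)}
\newcommand{\Mx}{\mathcal M}
\newcommand{\FR}{F_{\rm R}}
\newcommand{\chiR}{\chi_{\rm R}}
\newcommand{\av}[1]{\langle#1\rangle}
\newcommand{\step}[1]{\medskip\noindent{\it #1}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\dev}{dev}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\Var}{Var}
\allowdisplaybreaks

\begin{document}

\noindent{\Large\bf Finitely-strained viscoelastic solids interacting\\[.3em]
with fluids without multipolar viscosity}

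\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\small\noindent{\bf Abstract}.
The quasistatic Eulerian model of a compressible viscous fluid and a
Kelvin-Voigt solid with a sharp no-slip interface is studied for simple
materials, with no higher gradients in the viscosity or in the stored energy.
Weak solutions satisfying the energy equality are shown to exist globally in
time for large data in two and three dimensions. The stored energies are
frame indifferent, nonconvex, and singular under compression. The main
restriction is that the elastic shear stress grows at most as the square root
of the energy, as in Hencky-type laws. The proof combines an approximation by
gradient-constrained velocities with a Young-measure argument along the
trajectories of a non-Lipschitz flow.}

\section{Introduction}

The Eulerian approach to fluid-solid interaction describes both media by one
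velocity field $v$, while the return mapping keeps track of the reference
state of the solid. Roub\'\i\v cek \cite{R} proved global existence for the
quasistatic compressible Kelvin-Voigt version of this model. His stress
contains the multipolar term
\begin{equation}\label{hyper}
-\Div\big(\nu|\nabla e(v)|^{s-2}\nabla e(v)\big),\qquad \nu>0,\quad s>d,
\end{equation}
which makes $v$ Lipschitz continuous in space. The last remark of \cite{R}
singles out the relaxation of this term as a difficult challenge. Here we
remove it altogether.

Large-data theories of finite-strain Kelvin-Voigt solids with
frame-indifferent viscosity use higher gradients, either in the viscosity
\cite{R,R2} or in the energy \cite{MR,Ma}. The same is true of theories of
their interaction with fluids \cite{BKS,KMT}. For simple materials, existence
is a long-standing problem \cite{Ball}. There are local solutions \cite{LM},
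solutions for small data \cite{HL,WXY}, and global solutions for a viscosity
that is not frame indifferent \cite{FD}. The closest constitutive setting is
that of Ciampa, Giusteri, and Soggiu \cite{CGS}, who treat an incompressible
solid with inertia and a logarithmic stress. In their ``charted'' solutions
the strain is a weak limit, and the meaning of its limit equation is left
open. We know of no earlier global large-data result in several dimensions
that identifies both the strain and the nonlinear stress of such a simple
solid.

Our result, Proposition~\ref{main}, has these features:
\begin{itemize}\itemsep0pt
\item[---] It holds with $\nu=0$, on any time interval, and gives the energy
\emph{equality}. No defect measure occurs in the equations.
\item[---] The viscous stress may be nonlinear and may jump across the
interface. The pressure need not be monotone.
\item[---] The solid may occupy any Borel subset of a Lipschitz domain, and
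the initial deformation need only be bi-Lipschitz.
\item[---] The stored energy can be any nonnegative frame-indifferent
$C^{1,1}$ function on an arbitrarily large compact set of deformation gradients.
\end{itemize}
The price is a growth condition at infinite shear, together with some milder
constitutive assumptions not made in \cite{R}. In particular, the unmodified
neo-Hookean and St.\,Venant-Kirchhoff energies are \emph{not} covered;
see Remark~\ref{open}.

Several ideas come from fluid dynamics. Propagation of compactness by a
transported defect is due to Lions \cite{Li} and was developed for
viscoelastic fluids in \cite{LiM,Mas}; see \cite{BLW} for recent work.
Bresch and Burtea \cite{BB} replaced the effective viscous flux by an energy
identity for the compressible Stokes system. Estimating the pressure through
the divergence equation is also standard in that field. Our treatment of the
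flow follows Crippa and De\,Lellis \cite{CDL}; see also \cite{ALM}. What we
add is an approximation that retains a pressure estimate, the pointwise
inequality \eqref{key}, and a way to close that inequality for a nonconvex
energy on $\GL$ in the presence of cavities.

Section~\ref{s2} recalls the model, Section~\ref{s3} gives its monolithic form
and energetics, and Section~\ref{s4} contains the analysis. Throughout,
$\Omega\subset\R^d$ has boundary $\Gamma$, $I=[0,t_*]$ is any bounded
interval, and $Q=I\times\Omega$. We write $e(v)=\sym\nabla v$,
$\dev A=A-(\tr A)\Id/d$, $|A|$ for the Frobenius norm, and $\|\cdot\|_q$ for
the norm of $L^q(\Omega)$. Velocities are extended by zero outside $\Omega$.

\section{The mechanical model}\label{s2}

\subsection{Finite-strain kinematics}

The motion $y(t,X)$ and its referential gradient $\FR(t,X)$ obey
\begin{equation}\label{ode}
\partial_ty=v(t,y),\quad \partial_t\FR=\nabla v(t,y)\FR,\qquad
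y(0)=y_0,\quad \FR(0)=\nabla y_0 .
\end{equation}
The return mapping is $\xi(t)=y(t)^{-1}$, and the Eulerian deformation
gradient is $F=\FR\circ\xi=(\nabla\xi)^{-1}$. The motion carries the measure
$dX$ to $\rho\,dx$, where $\rho=1/\det F$.

\subsection{Viscoelastic solids and fluids}

The solid occupies $\Omega_{\rm s}\subset\Omega$ in the reference
configuration and has the stored energy $\varphi_{\rm s}(F)$ per referential
volume. The fluid occupies the rest of $\Omega$ and has the stored energy
$\phi_{\rm f}(\det F)$. Each medium has a constant referential mass density
and a viscous stress depending on $e(v)$. If these viscous laws are
isotropic, for instance Newtonian, they are frame indifferent under
time-dependent rotations. Velocity and traction are continuous across the
interface, and $v=0$ on $\Gamma$.

\section{A monolithic model of fluid-solid interaction}\label{s3}

Let $\chiR$ be the indicator of $\Omega_{\rm s}$ and $\chi=\chiR\circ\xi$.
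The \emph{state} at a spatial point is
$z=(\chi,F)\in Z_0:=\{0,1\}\times\GL$. On $Z_0$ we define
\[
\varphi(1,F)=\varphi_{\rm s}(F),\quad \varphi(0,F)=\phi_{\rm f}(\det F),\quad
\rho=\frac1{\det F},\quad W=\rho\varphi,\quad T=\rho\varphi_F'F^\top .
\]
Thus $W$ is the energy per actual volume and $T$ is the elastic Cauchy stress.
In the fluid, $T=\phi_{\rm f}'(\det F)\Id$. Denote the viscous stress by
$D(\chi,e)$, the referential mass density by $m(\chi)\ge0$, and gravity by
$g$. The model of \cite{R} without \eqref{hyper} consists of \eqref{ode} and
\begin{equation}\label{mom}
\Div\big(T(z)+D(\chi,e(v))\big)+f=0,\qquad f=m(\chi)\rho(z)g,\qquad v|_\Gamma=0 .
\end{equation}
The interface conditions are contained in the weak form of \eqref{mom}.

A non-Lipschitz flow may open cavities. As usual for compressible viscous
flows, a cavity is treated as fluid of zero density. Let
$\pi=\lim_{J\to\infty}\phi_{\rm f}'(J)$, and put $\pi_\circ=\pi$ if
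$\pi<\infty$ and $\pi_\circ=0$ otherwise. Let $Z=Z_0\cup\{\circ\}$ be the
one-point compactification of $Z_0$, and set
\[
\rho(\circ)=0,\qquad\chi(\circ)=0,\qquad W(\circ)=\pi_\circ,\qquad
T(\circ)=\pi_\circ\Id .
\]
If $\pi=\infty$, cavities will not occur.

By \eqref{ode},
\begin{equation}\label{chain}
\partial_t\varphi(\chiR,\FR)=\det\FR\;\big(T(z){:}\nabla v\big)(t,y).
\end{equation}
Testing \eqref{mom} by $v$ therefore gives, formally, the energy balance
\begin{equation}\label{energy}
\int_\Omega W(z(t))\,dx+\int_0^t\!\!\int_\Omega D(\chi,e(v)){:}e(v)\,dx\,d\tau
=\int_\Omega W(z(0))\,dx+\int_0^t\!\!\int_\Omega f{\cdot}v\,dx\,d\tau .
\end{equation}

\section{Existence of weak solutions}\label{s4}

We assume the following, with some $\eta>0$ and $C<\infty$.
\begin{itemize}\itemsep1pt
\item[(A1)] $\Omega\subset\R^d$ is a bounded Lipschitz domain, $d=2,3$, the set
$\Omega_{\rm s}$ is Borel, and $g\in L^\infty(Q;\R^d)$. The map $y_0$ is
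bi-Lipschitz from $\overline\Omega$ onto itself, with $\det\nabla y_0>0$ a.e.
\item[(A2)] $\varphi_{\rm s}\in C^{1,1}_{\rm loc}(\GL)$ is frame indifferent and
$\phi_{\rm f}\in C^{1,1}_{\rm loc}(0,\infty)$. Moreover $\varphi\ge0$, and
$\varphi\ge\eta\rho$ whenever $\rho\ge1/\eta$.
\item[(A3)] $|T|\le C(1+W)$ and $|\dev T|^2\le C(1+W)$ on $Z_0$.
\item[(A4)] $\varphi_{\rm s}(F)/\det F\to\infty$ uniformly as $\det F\to\infty$,
and $\pi$ exists in $[0,\infty]$.
\item[(A5)] $D(\chi,\cdot):\R^{d\times d}_{\rm sym}\to\R^{d\times d}_{\rm sym}$
is continuous, $D(\chi,0)=0$, $|D(\chi,e)|\le C(1+|e|)$, and
$(D(\chi,e)-D(\chi,\tilde e)){:}(e-\tilde e)\ge\eta|e-\tilde e|^2$.
\end{itemize}
The blow-up in (A2) corresponds to $\varkappa=2$ in \cite{R}, where
$\varkappa>2$ is required. It implies $\rho^2\le C(1+W)$, and that $\rho$ is
bounded on sublevel sets of $\varphi$. The first inequality in (A3) is the
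usual control of the stress by the energy \cite{Ball}. The second is the
essential restriction, and it concerns only the solid.

\begin{remark}[{\sl Examples}]\label{ex}
Let $J=\det F$, $V=(FF^\top)^{1/2}$, and $h(J)=K(J-1)^2(1+1/J)$ with $K>0$.
Take a smooth $a>0$ with $a(J)\le CJ$ and $|Ja'(J)|\le Ca(J)$, and put
\begin{equation}\label{hencky}
\varphi_{\rm s}(F)=a(J)\,|\dev\log V|^2+h(J).
\end{equation}
Then
\[
T=\frac{2a(J)}J\dev\log V+\big(a'(J)|\dev\log V|^2+h'(J)\big)\Id,
\]
so (A2)--(A4) hold for the solid. For linear $a$, the Cauchy shear stress is
proportional to the logarithmic strain. If $a$ is constant for $J\ge J_0$,
one has Hencky's shear energy in that range. The assumptions restrict growth
only outside compact subsets of $\GL$. Any nonnegative frame-indifferent
$C^{1,1}_{\rm loc}$ energy may therefore be kept on a prescribed compact set
and joined to \eqref{hencky} by a frame-indifferent cut-off. Admissible fluids
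include $\phi_{\rm f}=h$, with $\pi=\infty$, and the gases
$\phi_{\rm f}=KJ^{1-\gamma}$, $\gamma\ge2$, with $\pi=0$.
\end{remark}

\begin{definition}[Weak solutions]\label{def}
A weak solution consists of $v\in L^2(I;H^1_0(\Omega;\R^d))$ and measurable
$y:Q\to\overline\Omega$, $\FR:Q\to\GL$ such that, for a Borel set
$\Omega_*\subset\Omega$ of full measure:
\begin{itemize}\itemsep1pt
\item[(W1)] For $X\in\Omega_*$, the curves $y(\cdot,X)$ and $\FR(\cdot,X)$ are
absolutely continuous and solve \eqref{ode}.
\item[(W2)] For every $t$, the map $y(t)$ is injective on $\Omega_*$, has the
approximate gradient $\FR(t)$ a.e., and carries $dX$ to $\rho(z(t))\,dx$.
Here $\xi(t)=y(t)^{-1}$ and $z=(\chiR,\FR)\circ\xi$ on
$\Omega(t):=y(t,\Omega_*)$, while $z=\circ$ elsewhere.
\item[(W3)] $T(z)$ and $\rho(z)$ are square integrable on $Q$ and, for a.a.\ $t$,
\[
\int_\Omega\big(T(z)+D(\chi,e(v))\big){:}e(w)\,dx=\int_\Omega f{\cdot}w\,dx
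\qquad\text{for all }w\in H^1_0(\Omega;\R^d).
\]
\end{itemize}
\end{definition}

By (W2), the compositions in (W1) do not depend, up to null sets, on the
representative of $v$.

\begin{proposition}[Existence without multipolar viscosity]\label{main}
Let {\rm(A1)--(A5)} hold. Then:
\begin{itemize}\itemsep1pt
\item[\rm(i)] There is a weak solution on the whole interval $I$, with
$W(z)\in L^\infty(I;L^1(\Omega))$.
\item[\rm(ii)] It satisfies the energy equality \eqref{energy} for every $t\in I$.
\item[\rm(iii)] If $\pi=\infty$, then $|\Omega\setminus\Omega(t)|=0$ for every
$t\in I$.
\end{itemize}
\end{proposition}

Besides the basic theory of Young measures, we use four known facts.
Write $\Mx b$ for the Hardy-Littlewood maximal function of $|b|$.
\begin{itemize}\itemsep1pt
\item[(F1)] $\|\Mx b\|_q\le C\|b\|_q$ uniformly in $q\ge2$ \cite{St}. For
$w\in H^1(\R^d)$, precisely represented,
$|w(x)-w(x')|\le C|x-x'|(\Mx\nabla w(x)+\Mx\nabla w(x'))$ whenever the
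right-hand side is finite; see e.g.\ \cite{CDL}.
\item[(F2)] For $w\in H^1_0(\Omega)$ and $s>0$ there is a Lipschitz truncation
$w^s\in W^{1,\infty}_0(\Omega)$ with $\|\nabla w^s\|_\infty\le Cs$ and $w^s=w$
a.e.\ on $\{\Mx\nabla w\le s\}$ \cite{DMS}. Consequently
$|\nabla w^s|\le C\min(s,\Mx\nabla w)$ a.e.
\item[(F3)] Bogovski\u\i's operator $\mathcal B$ maps functions
$b\in L^q(\Omega)$ of zero mean into $W^{1,q}_0(\Omega;\R^d)$, with
$\Div\mathcal Bb=b$ and $\|\nabla\mathcal Bb\|_q\le Cq\|b\|_q$ for
$2\le q<\infty$. To see the dependence on $q$, use the decomposition into
star-shaped domains in \cite[Sect.~III.3]{Ga}, which is bounded uniformly in
$q$. On each piece $\nabla\mathcal B$ is pseudodifferential of order zero
\cite{CM}, hence a Calder\'on-Zygmund operator, of norm $O(q)$ \cite{St}.
\item[(F4)] A bounded sequence $b_k\ge0$ in $L^1$ of a finite measure space has
a subsequence with two properties. There are $b\in L^1$ and increasing
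\emph{biting sets}, exhausting the space up to a null set, on each of which
$b_k\rightharpoonup b$ in $L^1$ \cite{BM}. There are levels $s_k\to\infty$
such that $\min(b_k,s_k)$ is equi-integrable \cite{FMP}.
\end{itemize}
The next lemma adapts the argument of \cite{CDL} to square-integrable
densities.

\begin{lemma}\label{flow}
Let $v_k\in L^\infty(I;W^{1,\infty}_0)$ converge weakly to $v$ in
$L^2(I;H^1_0)$. Let $y_k$ be the flow of $v_k$ starting from $y_0$, put
$\xi_k=y_k^{-1}$ and $\rho_k=\det\nabla\xi_k$, and assume
$\sup_{k,t}\|\rho_k(t)\|_2<\infty$. Then, for a subsequence, $y_k\to y$ in
$L^1(\Omega;C(I))$, and there is $\FR$ such that {\rm(W1)} and {\rm(W2)} hold.
For every $t$ and every bounded Borel function $a$,
\begin{equation}\label{labels}
\rho_k(t)\rightharpoonup\rho(z(t))\ \text{ in }L^2(\Omega),\qquad
\int_\Omega\rho_k\,|a(\xi_k)-a(\xi)|\,dx\to0,
\end{equation}
where $a(\xi):=0$ outside $\Omega(t)$.
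\end{lemma}

\begin{proof}
Put $\gamma_k(X)=\int_I(\Mx\nabla v_k+|v_k|^2)(t,y_k(t,X))\,dt$. By (F1), the
bound on $\rho_k$, and $H^1\subset L^4$, these functions are bounded in
$L^1(\Omega)$. Gronwall's inequality and (F1) give
\begin{equation}\label{bilip}
\Big|\log\frac{|y_k(t,X)-y_k(t,X')|}{|X-X'|}\Big|\le C\big(1+\gamma_k(X)+\gamma_k(X')\big),
\quad \int_I|\partial_ty_k(t,X)|^2dt\le\gamma_k(X).
\end{equation}
Thus the maps $y_k$ have a common modulus of continuity on the sets
$I\times\{\gamma_k\le n\}$, and $|\{\gamma_k>n\}|\le C/n$. Extending them from
these sets and applying the Arzel\`a-Ascoli theorem shows that $(y_k)$ is
precompact in $L^1(\Omega;C(I))$. Let $y$ be a limit.

The image of $a\,dX$ under $y_k(t)$ has density $\rho_ka(\xi_k)$. For each
$t$, this converges weakly in $L^2(\Omega)$ to the density of its image under
$y(t)$. The convergence is therefore strong in $L^2(I;H^{-1})$, so
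\[
\int_0^t\!\!\int_\Omega a\,v_k(\tau,y_k)\,dX\,d\tau\to
\int_0^t\!\!\int_\Omega a\,v(\tau,y)\,dX\,d\tau .
\]
Hence $\partial_ty=v(t,y)$ for a.a.\ $X$. The image of $dX$ has a density
$\bar\rho\in L^\infty(I;L^2)$, so the function $\gamma$ formed from $(v,y)$ is
integrable. Thus \eqref{bilip} holds for $(y,\gamma)$ outside a null set of
labels, which proves injectivity. The linear equation in \eqref{ode} has an
integrable coefficient for a.a.\ $X$ and defines $\FR(t,X)\in\GL$.

Take smooth $v^n\to v$ in $L^2(I;H^1)$. Then
$\gamma^n(X):=\int_I\Mx\nabla(v-v^n)(t,y(t,X))\,dt$ tends to zero in
$L^1(\Omega)$, and a.e.\ for a subsequence. By Egorov's theorem we can choose
$\Omega_*$ as a countable union of compact sets $E$ on each of which the
preceding properties hold, $y_0$ is differentiable, $\gamma$ is bounded, and
$\gamma^n\to0$ uniformly. For $X,X'\in E$ put
$\Delta=y(\cdot,X')-y(\cdot,X)$. Applying (F1) to $v-v^n$ and Taylor's formula
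to $v^n$, we get
\[
\int_I|\partial_t\Delta-\nabla v(t,y(t,X))\Delta|\,dt
\le C_E\big(\gamma^n(X)+\gamma^n(X')+C_n|X'-X|\big)|X'-X| .
\]
Therefore $\Delta(t)=\FR(t,X)(X'-X)+o(|X'-X|)$ as $X'\to X$ in $E$. This
identifies the approximate gradient. The area formula for the bi-Lipschitz
maps $y(t)|_E$ gives $\bar\rho=\rho(z)$. Since $y$ is continuous on each
$I\times E$, the return mapping is jointly measurable.

Finally, for continuous $b$,
\[
\int_\Omega\rho_k|a(\xi_k)-b|\,dx=\int_\Omega|a-b(y_k)|\,dX
\to\int_\Omega\bar\rho\,|a(\xi)-b|\,dx .
\]
The upper limit of the integral in \eqref{labels} is thus at most
$2\int_\Omega\bar\rho\,|a(\xi)-b|\,dx$, which can be made arbitrarily small.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{main}]
The proof has seven steps. Constants are independent of the index $k$
unless stated otherwise, and subsequences are not relabelled.

\step{Step 1: approximation by constrained velocities.}
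Fix $k\ge3$ and put
\[
\lambda(t)=ke^{kt}.
\]
Choose uniformly bounded $g_k\in C(\overline Q;\R^d)$ converging a.e.\ to $g$.
Divide $I$ by points $t_j=jh$, with $h\lambda(t_*)\le1/2$, and put
$y_k(0)=y_0$.

Suppose that the bi-Lipschitz map $y_k(t_j)$ is known. Let
$z^j=(\chi^j,F^j)$ be its state and $f^j=m(\chi^j)\rho(z^j)g_k(t_j)$. The set
\[
K_j=\{w\in W_0^{1,\infty}(\Omega;\R^d):\ \|\nabla w\|_\infty\le\lambda(t_j)\}
\]
is closed and convex in $H^1_0$. By (A5), Korn's inequality, and the
existence theorem for monotone variational inequalities, there is
$u^j\in K_j$ with $\Lambda^j(w-u^j)\ge0$ for all $w\in K_j$, where
\[
\Lambda^j(w)=\int_\Omega\big(T(z^j)+D(\chi^j,e(u^j))\big){:}\nabla w-f^j{\cdot}w\,dx .
\]
Since $K_j=-K_j$, we have
\begin{equation}\label{vi}
\omega^j:=-\Lambda^j(u^j)\ge0,\qquad
|\Lambda^j(w)|\le\frac{\omega^j}{\lambda(t_j)}\|\nabla w\|_\infty
\quad\text{for }w\in W^{1,\infty}_0 .
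\end{equation}
For $t\in[t_j,t_{j+1}]$, the map $P_t={\rm id}+(t-t_j)u^j$ is bi-Lipschitz on
$\R^d$ and is the identity outside $\Omega$. Set $y_k(t)=P_t\circ y_k(t_j)$.
This motion has the velocity $v_k(t)=u^j\circ P_t^{-1}$, and
$|\nabla v_k|\le2\lambda(t)$. Denote its state by $z_k=(\chi_k,F_k)$, and put
\begin{gather*}
\rho_k=\rho(z_k),\quad T_k=T(z_k),\quad D_k=D(\chi_k,e(v_k)),\quad
f_k=m(\chi_k)\rho_kg_k,\\
\Lambda_k(t;w)=\int_\Omega(T_k+D_k){:}\nabla w-f_k{\cdot}w\,dx .
\end{gather*}

For fixed $k$, the values of $F_k$ and $\nabla v_k$ lie in compact sets
independent of $h$, and $\nabla P_t\to\Id$ uniformly as $h\to0$. Moreover,
$F_k(t)\circ P_t=\nabla P_tF^j$ and
$\nabla v_k(t)\circ P_t=\nabla u^j(\nabla P_t)^{-1}$. By a change of variables
and uniform continuity, we can fix $h$ so small that
\[
|\Lambda_k(t;w)-\Lambda^j(w\circ P_t)|\le\frac{\|\nabla w\|_\infty}{k\lambda(t_*)} .
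\]
Put $\omega_k(t)=\omega^j+1/k$ on $[t_j,t_{j+1})$. Since
$\lambda(t)\le2\lambda(t_j)$ there, \eqref{vi} gives
\begin{equation}\label{res}
\Lambda_k(t;v_k)+\omega_k\le\frac3k,\qquad
|\Lambda_k(t;w)|\le r_k\|\nabla w\|_\infty,\qquad
r_k:=\frac{5\omega_k}{\lambda}\ge\frac1{\lambda^2}.
\end{equation}

\step{Step 2: a-priori estimates.}
Let $E_k(t)=\int_\Omega W(z_k(t))\,dx$. By \eqref{chain} and \eqref{res},
\begin{equation}\label{ek}
E_k'+\int_\Omega D_k{:}e(v_k)\,dx+\omega_k\le\int_\Omega f_k{\cdot}v_k\,dx+\frac3k .
\end{equation}
By (A2), $\|f_k\|_2^2\le C\|\rho_k\|_2^2\le C(1+E_k)$. Korn's and Gronwall's
inequalities, together with (A3), yield
\begin{equation}\label{est}
\sup_{t\in I}\big(E_k+\|\rho_k\|_2+\|f_k\|_2+\|T_k\|_1+\|\dev T_k\|_2\big)
+\int_I\big(\|\nabla v_k\|_2^2+\omega_k\big)\,dt\le C .
\end{equation}
In particular, $r_k\to0$ in $L^1(I)$.

By \eqref{chain} and (A3), both $\varphi+\det F_k$ and $\rho_k$ change along
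trajectories at a relative rate of at most $C|\nabla v_k|$. As
$\int_0^t\lambda\,d\tau\le\lambda(t)/k$, we obtain
\begin{equation}\label{N}
\|T_k+D_k\|_\infty+\|f_k\|_\infty\le N(t):=C\lambda(t)e^{C\lambda(t)/k},
\end{equation}
where we may take $N\ge1$. We have chosen $\lambda$ to grow exponentially
so that $\log N$ is small compared with $\lambda$.

\step{Step 3: the pressure estimate.}
We claim that $T_k=T_k'+T_k''$, where
\begin{equation}\label{split}
\|T_k'(t)\|_2\le C\big(1+\|\nabla v_k(t)\|_2\big),\qquad
\int_I\|T_k''\|_1\,dt\le C\,\frac{\log k}k .
\end{equation}
Fix $t$ and put $q=2+\log(N\lambda^2)$. Since $\lambda\ge k\ge3$,
\[
q\le C\lambda\frac{\log k}k,\qquad Ne^{-q}\le\lambda^{-2}\le r_k .
\]
For $0\ne w\in W^{1,q}_0$, apply (F2) with $s=e\|\Mx\nabla w\|_q$. Then
\[
\|\nabla(w-w^s)\|_1\le C\int_{\{\Mx\nabla w>s\}\cap\Omega}\Mx\nabla w\,dx
\le Cs^{1-q}\|\Mx\nabla w\|_q^q=Cse^{-q}.
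\]
Use \eqref{res} for $w^s$, and \eqref{N} with Poincar\'e's inequality for
$w-w^s$. Together with (F1), this gives
\[
|\Lambda_k(t;w)|\le C(r_k+Ne^{-q})s\le Cr_k\|\nabla w\|_q .
\]

Let $p=-\tr T_k/d$ and $b\in L^\infty(\Omega)$. Take
$w=\mathcal B(b-|\Omega|^{-1}\int_\Omega b\,dx)$, and use (F3) with the
exponents $2$ and $q$. The mean of $p$ is bounded by \eqref{est}, so
\[
\Big|\int_\Omega pb\,dx\Big|\le B\|b\|_2+\varepsilon\|b\|_\infty,\qquad
B=C(1+\|\nabla v_k\|_2),\quad
\varepsilon=Cr_kq\le C\omega_k\frac{\log k}k .
\]
Choose $b={\rm sign}(p)\min(|p|,S)$ with $S=B^2/\varepsilon$. Then
$Y=\int_\Omega pb\,dx$ satisfies $Y\le B\sqrt Y+B^2$, whence $Y\le3B^2$.
It follows that
\[
\|p1_{\{|p|\le S\}}\|_2^2\le3B^2,\qquad \|p1_{\{|p|>S\}}\|_1\le3\varepsilon .
\]
In view of \eqref{est}, this proves \eqref{split}. In particular, $T_k$ is
equi-integrable on $Q$. For a subsequence,
\begin{equation}\label{aet}
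r_k(t)+\|T_k''(t)\|_1\to0\qquad\text{for a.a.\ }t\in I .
\end{equation}

\step{Step 4: the Young measure and its evolution.}
We may assume that $v_k\rightharpoonup v$ in $L^2(I;H^1_0)$ and that
Lemma~\ref{flow} applies. It provides $y$, $\FR$, $\xi$, and a state which
we denote by $\hat z$. The main task is to prove that $z_k\to\hat z$ in measure.

For $\Theta\in C^1_c(Z_0)$, we have in distributions
\[
\partial_t\Theta(z_k)+\Div\big(\Theta(z_k)v_k\big)
=\Theta_F'(z_k){:}(\nabla v_k)F_k+\Theta(z_k)\Div v_k .
\]
Hence $\partial_t\Theta(z_k)$ is bounded in $L^2(I;H^{-1})$. These functions
$\Theta$ and the constants span a dense subspace of $C(Z)$. By the
Arzel\`a-Ascoli theorem, one subsequence has the property that $z_k(t)$
generates a Young measure $\mu_{t,x}$ on $Z$ for \emph{every} $t$. The same
family is then the Young measure of $z_k$ on $Q$. We write $\av\cdot$ for the
mean and $\Var$ for the variance with respect to $\mu_{t,x}$.

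The functions $\rho$, $\chi$, and $T$ are discontinuous at $\circ$, but this
causes no difficulty. Fix a smooth nonincreasing $\theta$ equal to $1$ on
$(-\infty,1]$ and to $0$ on $[2,\infty)$. Put
$\theta_n(F)=\theta((|F|+|F^{-1}|)/n)$ and $\theta_n(\circ)=0$. Along
trajectories, $\log(|F_k|+|F_k^{-1}|)$ changes at a rate of at most
$|\nabla v_k|$. Since $\rho_k|\nabla v_k|$ is bounded in $L^1(Q)$,
\[
|\{\theta_n(F_k(t))<1,\ \rho_k(t)>\delta\}|\le\frac C{\delta\log n}.
\]
By (A4) and \eqref{est}, the measure of the solid part of
$\{\rho_k(t)\le\delta\}$ tends to zero as $\delta\to0$, uniformly in $k$ and
$t$. The same holds for the fluid part if $\pi=\infty$. If $\pi<\infty$, then
$T_k$ is uniformly close to $T(\circ)$ on the fluid part.

For $b\in\{\rho,\chi,T\}$, the functions
$b_n=\theta_nb+(1-\theta_n)b(\circ)\in C(Z)$ converge pointwise to $b$. We
have just shown that $b_n(z_k(t))-b(z_k(t))\to0$ in measure as $n\to\infty$,
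uniformly in $k$ and $t$. Thus $\rho$, $\chi$, and $T$ may be treated as
continuous functions when computing Young measures along our sequence.
By \eqref{labels}, \eqref{est}, and \eqref{split},
\[
\av\rho=\rho(\hat z),\qquad \av{\rho\,|\chi-\chiR(\xi)|}=0,\qquad
\av{\rho^2+|T|^2}\in L^1(Q).
\]
Consequently $\mu_{t,x}$ is the Dirac mass at $\circ$ for a.a.\
$x\notin\Omega(t)$. For a.a.\ $x\in\Omega(t)$, it is carried by
$(\{\chiR(\xi)\}\times\GL)\cup\{\circ\}$.

We may also assume that $(z_k,\nabla v_k-\nabla v)$ generates a Young measure
on $Q$. Let $\ell=\ell_{t,x}:Z\to\R^{d\times d}$ be the conditional mean of
the second variable given the first. Then $\av\ell=0$,
$\av{|\ell|^2}\in L^1(Q)$, and
\begin{equation}\label{ell}
\Theta(z_k){:}\nabla v_k\rightharpoonup\av{\Theta{:}(\nabla v+\ell)}
\quad\text{in }L^2(Q)\quad\text{for }\Theta\in C(Z;\R^{d\times d}).
\end{equation}

For $\Phi\in C^1_c(\GL)$ and bounded Borel $a$, equation \eqref{ode} gives
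\[
\Big[\int_\Omega a(\xi_k)\rho_k\Phi(F_k)\,dx\Big]_0^t
=\int_0^t\!\!\int_\Omega a(\xi_k)\rho_k\Phi'(F_k)F_k^\top{:}\nabla v_k\,dx\,d\tau .
\]
We have $\rho_k|\Phi'(F_k)F_k^\top|\le C\min(1,\rho_k)$. By \eqref{labels},
replacing $a(\xi_k)$ by $a(\xi)$ therefore causes a vanishing error. Pass to
the limit using \eqref{ell}, and change variables to $X$. Define
\[
\tilde\mu_t=\det\FR(t,X)\,\rho\,\mu_{t,y(t,X)},\qquad L(t)=\nabla v(t,y(t,X)).
\]
Here $\tilde\mu_t$ is a probability measure on $\{\chiR(X)\}\times\GL$.
Using a countable dense family of functions $\Phi$, we find that for a.a.\
$X$, for all $\Phi\in C_c^1(\GL)$, and for a.a.\ $t$,
\begin{equation}\label{liou}
\int\Phi\,d\tilde\mu_t=\Phi(\nabla y_0(X))
+\int_0^t\!\!\int\Phi'(F){:}(L+\ell)F\,d\tilde\mu_\tau\,d\tau .
\end{equation}

\step{Step 5: a pointwise inequality for the fluctuation.}
We show that there is a nonnegative $b_0\in L^1(Q)$ with
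\begin{equation}\label{key}
\av{T{:}\ell}+\frac\eta4\av{|\ell|^2}\le b_0\Var\chi\qquad\text{a.e.\ in }Q.
\end{equation}
Since $v_k$ may oscillate in time, we first work at a fixed time.

Fix $t$ satisfying \eqref{aet}, and consider any subsequence for which
$v_k(t)$ is bounded in $H^1_0$. After a further extraction,
$v_k(t)\rightharpoonup u$, and $(z_k(t),\nabla v_k(t)-\nabla u)$ generates a
Young measure on $\Omega$. The limit $u$ need not equal $v(t)$. Denote the
second variable by $H$ and the mean by $\EE$. The first marginal is
$\mu_{t,x}$, and $\EE H=0$.

By (F4), choose $s_k\to\infty$ such that
$\min(\Mx\nabla(v_k-u),s_k)^2$ is equi-integrable. Decreasing $s_k$, we can
also arrange $s_k(r_k+\|T_k''\|_1)\to0$. The truncations
$w_k=(v_k-u)^{s_k}$ from (F2) differ from $v_k-u$ on sets of vanishing
measure. Moreover, $|\nabla w_k|^2$ is equi-integrable and $w_k\to0$ in $L^2$.
For $\zeta\in C_c^\infty(\Omega)$, testing \eqref{res} by $\zeta w_k$ gives
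\[
\int_\Omega\zeta\,(T_k'+D_k){:}\nabla w_k\,dx\to0 .
\]
The integrand is equi-integrable because $T_k'+D_k$ is bounded in $L^2$.
We also pass to the limit in Korn's inequality
$\|\nabla(\zeta w_k)\|_2^2\le2\|e(\zeta w_k)\|_2^2$. As $\zeta$ is
arbitrary, a.e.\ in $\Omega$ we obtain
\[
\EE\big[\big(T+D(\chi,e(u)+\sym H)\big){:}H\big]=0,\qquad
\EE|H|^2\le2\,\EE|\sym H|^2 .
\]
Let $\Theta\in C(Z;\R^{d\times d})$. By (A5), $\EE H=0$, and Young's inequality,
\begin{align}
\EE[\Theta{:}H]
&\le\EE\big[\big(\Theta-T-D(\chi,e(u))\big){:}H\big]-\frac\eta2\EE|H|^2\notag\\
&\le\frac1{2\eta}\Var\big(\Theta-T-D(\chi,e(u))\big)\notag\\
&\le\frac1\eta\Var(\Theta-T)+C_1(1+|\nabla u|^2)\Var\chi,\label{fixed}
\end{align}
where $C_1$ depends only on the constants in (A5).

For a bounded measurable $a\ge0$ on $Q$, define
\begin{align*}
I_k(t)&=\int_\Omega a\Big[\big(\Theta(z_k)-\av\Theta\big){:}\nabla v_k
-C_1(1+|\nabla v_k|^2)\Var\chi\Big]dx,\\
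R(t)&=\frac1\eta\int_\Omega a\Var(\Theta-T)\,dx\ge0 .
\end{align*}
By \eqref{fixed} and weak lower semicontinuity, $\limsup I_k(t)\le R(t)$ along
every subsequence for which $\|\nabla v_k(t)\|_2$ is bounded. Also,
$I_k(t)\le C\|\nabla v_k(t)\|_2$. The times at which $\|\nabla v_k\|_2>n$
therefore contribute at most $C/n$ to $\int_II_k\,dt$. Fatou's lemma applies
to $I_k1_{\{\|\nabla v_k\|_2\le n\}}$, which is bounded from above. Letting
$k\to\infty$ and then $n\to\infty$, we obtain
\[
\limsup_{k\to\infty}\int_II_k\,dt\le\int_IR\,dt .
\]
Apply (F4) to $C_1(1+|\nabla v_k|^2)$ on $Q$, and call the biting limit $b_0$.
If $a$ is supported in a biting set, \eqref{ell} identifies the left-hand
side as $\int_Qa(\av{\Theta{:}\ell}-b_0\Var\chi)\,dx\,dt$. Hence
\[
\av{\Theta{:}\ell}\le\frac1\eta\Var(\Theta-T)+b_0\Var\chi\qquad\text{a.e.\ in }Q .
\]
For a.a.\ $(t,x)$ this holds simultaneously for a countable dense set of
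continuous $\Theta$, and therefore for all $\Theta\in L^2(\mu_{t,x})$.
The choice $\Theta=T+\eta\ell/2$ gives \eqref{key}.

\step{Step 6: absence of oscillations.}
Every $b\in L^1(Q)$ is integrable in time along almost every trajectory.
Indeed, $\int_Q|b(t,y)|\det\FR\,dX\,dt\le\|b\|_{L^1(Q)}$, and
$\det\FR(\cdot,X)$ is continuous and positive. Fix $X$ such that \eqref{liou}
holds, the pointwise conclusions of Steps 4 and 5 hold at $(t,y(t,X))$ for
a.a.\ $t$, and
\begin{equation}\label{integrable}
|L|+b_0+\av{(\rho+|T|)|L+\ell|}\in L^1(I)
\end{equation}
along the trajectory. Almost every $X$ qualifies. In this step, constants may
depend on $X$. The curve $\FR=\FR(\cdot,X)$ stays in a compact subset of $\GL$.

Put $G=\FR^{-1}F$ and $\psi=\big((1-16|G-\Id|^2)^+\big)^2$, with $\psi=0$ at
$\circ$. Then
\begin{equation}\label{psi}
\min(1,|G-\Id|^2)+|\psi'(G)|^2\le C(1-\psi).
\end{equation}
Choose $M>0$ larger than all values of $\varphi(\chiR(X),F)$ on the support of
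$\psi$, for all $t\in I$. Take a convex $\beta\in C^1(\R)$ with $\beta=0$ on
$(-\infty,M]$ and $\beta'=1$ on $[M+1,\infty)$. Set $\kappa=\beta'(\varphi)$
on $Z_0$ and $\kappa(\circ)=0$. Our two defects are
\[
\delta_1=\av{1-\psi}=1-\int\psi\det G\,d\tilde\mu_t,\qquad
\delta_2=\int\beta(\varphi)\,d\tilde\mu_t .
\]
The first detects oscillations of $F$, including microscopic cavities, and
$\Var\chi\le\mu(\{\circ\})\le\delta_1$. The second measures the energy of
states with large $\varphi$.

Equation \eqref{liou} is a continuity equation for $\tilde\mu_t$, so it
extends to $C^1$ test functions depending on time. By approximating $\FR$ in
$W^{1,1}(I)$, we may use $\psi\det G$. Under $\dot F=(L+\ell)F$ and
$\dot F_{\rm R}=L\FR$, we have $\dot G=\FR^{-1}\ell F$ and
$(\det G)\dot{\ }=\det G\,\tr\ell$. Thus $\delta_1$ has an absolutely
continuous representative with $\delta_1(0)=0$. Using $\av\ell=0$ and
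\eqref{psi}, we find
\begin{equation}\label{d1}
\delta_1'=\av{(1-\psi)\tr\ell-\psi'(G){:}\FR^{-1}\ell F}
\le C\delta_1^{1/2}\av{|\ell|^2}^{1/2}.
\end{equation}

Next use $\Phi=\theta_n\beta_i(\varphi)$ in \eqref{liou}, where
$\beta_i(s)=\int_0^s\beta'(\tau)\theta(\tau/i)\,d\tau$ is bounded. Note that
$|\theta_n'(F)F^\top|\le C$ and that $\theta_n'\to0$ pointwise. Let first
$n\to\infty$ and then $i\to\infty$. Dominated convergence, based on
\eqref{integrable}, and monotone convergence show that $\delta_2$ is
absolutely continuous, $\delta_2(0)=0$, and
\begin{equation}\label{d2}
\delta_2'=\det\FR\,\big(\av{\kappa T}{:}L+\av{\kappa T{:}\ell}\big).
\end{equation}

We need two bounds, valid $\mu$-a.e.:
\begin{equation}\label{two}
\kappa|T|\le C\big(1-\psi+\rho\beta(\varphi)\big),\qquad
|(1-\kappa)T-T(\hat z)|^2\le C(1-\psi),
\end{equation}
where $\rho\beta(\varphi)=0$ at $\circ$. For the first, note that $\psi=0$
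wherever $\kappa>0$. If $\varphi\le2M+2$, then $W$ is bounded by (A2);
otherwise $W\le2\rho\beta(\varphi)$. Now apply (A3). For the second,
$(1-\kappa)T$ is bounded for the same reason. On the support of $\psi$ we
have $\kappa=0$, and the Lipschitz continuity of $T$ on compact sets, together
with \eqref{psi}, gives the claim.

The first bound gives $|\av{\kappa T}|\le C(\delta_1+\delta_2)$. The second,
with $\av\ell=0$ and \eqref{key}, gives
\begin{align*}
\av{\kappa T{:}\ell}
&=\av{T{:}\ell}-\av{((1-\kappa)T-T(\hat z)){:}\ell}\\
&\le-\frac\eta4\av{|\ell|^2}+b_0\delta_1+C\delta_1^{1/2}\av{|\ell|^2}^{1/2}.
\end{align*}
Add \eqref{d1} and \eqref{d2}. Since $\det\FR$ is bounded away from zero and
infinity, Young's inequality yields
\[
(\delta_1+\delta_2)'\le C(1+|L|+b_0)(\delta_1+\delta_2).
\]
The coefficient is integrable, so $\delta_1=\delta_2=0$ by Gronwall's
inequality. Therefore $\mu_{t,x}$ is the Dirac mass at $\hat z(t,x)$ for a.a.\
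$(t,x)$ with $x\in\Omega(t)$. Step~4 gave the same conclusion outside
$\Omega(t)$.

\step{Step 7: limit passage and energetics.}
We now write $z$ for $\hat z$. By Steps 4 and 6, the sequences $z_k$, $\chi_k$,
$\rho_k$, and $T_k$ converge in measure on $Q$ to $z$, $\chi(z)$, $\rho(z)$,
and $T(z)$. Moreover, $T(z)\in L^2(Q)$. By \eqref{split} and \eqref{est},
$T_k\to T(z)$ in $L^1(Q)$ and $f_k\to f$ in
$L^2(I;L^{3/2})\subset L^2(I;H^{-1})$. Let $\bar D$ be a weak $L^2(Q)$-limit
of $D_k$. From \eqref{res} and density,
\begin{equation}\label{lim}
\int_Q(T(z)+\bar D){:}\nabla w\,dx\,dt=\int_Qf{\cdot}w\,dx\,dt
\qquad\text{for all }w\in L^2(I;H^1_0).
\end{equation}

By (W1) and (W2), the volume $|\Omega(t)|=\int_\Omega\det\FR\,dX$ is
absolutely continuous, with derivative
\[
\int_{\Omega(t)}\Div v\,dx=-\int_{\Omega\setminus\Omega(t)}\Div v\,dx .
\]
If $\pi=\infty$, the sets $\{\rho_k\le\delta\}$ have uniformly small measure
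for small $\delta$. Hence $\rho(z)>0$ a.e., and (iii) follows by continuity of
the volume. In all cases,
\[
E(t):=\int_\Omega W(z(t))\,dx
=\int_\Omega\varphi(\chiR,\FR)\,dX+\pi_\circ|\Omega\setminus\Omega(t)| .
\]
Since $T(z){:}\nabla v\in L^1(Q)$, we may integrate \eqref{chain}. Thus $E$
is absolutely continuous and $E'=\int_\Omega T(z){:}\nabla v\,dx$. Taking
$w=1_{(0,t)}v$ in \eqref{lim}, we get
\begin{equation}\label{elim}
E(t)+\int_0^t\!\!\int_\Omega\bar D{:}e(v)\,dx\,d\tau
=E(0)+\int_0^t\!\!\int_\Omega f{\cdot}v\,dx\,d\tau\qquad\text{for all }t\in I.
\end{equation}

Also $W(z_k)\to W(z)$ in measure. On cavities this follows from
$\chi_k\to0$, $\rho_k\to0$, and $\phi_{\rm f}(J)/J\to\pi$. For a subsequence,
Fatou's lemma gives $E(t)\le\liminf E_k(t)$ for a.a.\ $t$. Comparing
\eqref{ek} with \eqref{elim}, we find for such $t$ that
\[
\limsup_{k\to\infty}\int_0^t\!\!\int_\Omega D_k{:}e(v_k)\,dx\,d\tau
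\le\int_0^t\!\!\int_\Omega\bar D{:}e(v)\,dx\,d\tau .
\]
Since $D(\chi_k,e(v))\to D(\chi,e(v))$ in $L^2(Q)$, assumption (A5) implies
\[
\eta\int_0^t\|e(v_k-v)\|_2^2\,d\tau
\le\int_0^t\!\!\int_\Omega\big(D_k-D(\chi_k,e(v))\big){:}e(v_k-v)\,dx\,d\tau\to0 .
\]
Thus $\bar D=D(\chi,e(v))$ a.e.\ in $Q$. The stress is symmetric by frame
indifference, so \eqref{lim} gives (W3). Finally, \eqref{elim} is the energy
equality \eqref{energy}.
\end{proof}

\begin{remark}[{\sl Eulerian transport equations}]
For $b\in C^1_c(\R^d\times\GL)$, conditions (W1) and (W2) imply
\[
\partial_t\big(\rho\,b(\xi,F)\big)+\Div\big(\rho\,b(\xi,F)v\big)
=\rho\,b_F'(\xi,F){:}(\nabla v)F
\]
in distributions, the products being zero on cavities. This is the
renormalized form of the transport equations for $\xi$ and $F$ in \cite{R}.
As $y(t)$ is bi-Lipschitz on the sets $E$ in the proof of Lemma~\ref{flow},
the approximate gradient of $\xi(t)$ equals $F^{-1}$ a.e.\ on $\Omega(t)$.
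\end{remark}

\begin{remark}[{\sl What remains open}]\label{open}
One would like to take $\nu=0$ for all energies admitted in \cite{R}. We do
not prove this. The second inequality in (A3) allows at most quadratic growth
in the logarithmic strain at fixed volume. It is what puts $T$ in $L^2(Q)$,
so that the stress power $T{:}\nabla v$ is integrable. Steps 3 and 5 both
depend on it. For the neo-Hookean law, the energy estimate bounds the stress
only in $L^1$, and our argument does not exclude its concentration. We also
make no claim about uniqueness, inertia, or the Sobolev regularity of $F$
that the multipolar term provides in \cite{R}.
\end{remark}

\end{document}
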